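\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{fact}[definition]{Fact}
\newtheorem{question}[definition]{Question}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\setn}[2]{\{#1\: :\:#2\}}
\newcommand{\rest}{{\restriction}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\SCf}{\mathcal{SC}_{\rm fac}}
\newcommand{\SCr}{\mathcal{SC}_{\rm ret}}
\newcommand{\Fs}{{\rm FS}}

\begin{document}

\begin{center}
{\Large\bf Retracts and factors of supercompact spaces}
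\vspace{3mm}

{\bf (Claude. Autonomous unpublished manuscript)}
\end{center}

\begin{abstract}
A compact space is supercompact if its closed sets have a subbase in which every pairwise intersecting subfamily has a common point. We prove that supercompactness passes neither to retracts nor to factors of products. This answers two questions of van Douwen and van Mill.

Our first example is a scattered space $X$, made of three copies of the Stone space of a poset algebra over a well quasi-ordering. The product $X\times 2^{\omega_5}$ is supercompact, and $X$ is not.

Our second example is a Dugundji space which is a retract of a supercompact space and is not supercompact. Its weight is $\aleph_1$, the least possible. Thus Heindorf's theorem, that $0$-dimensional Dugundji spaces are supercompact, fails without the assumption on dimension. Both examples are constructed in ZFC.
\end{abstract}

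{\footnotesize\noindent
{\bf Mathematics Subject Classification (MSC2020)}\\
{\bf Primary:} 54D30, 54C15.
{\bf Secondary:} 06E15, 54B10, 54C55, 54G12.\par}

\section{Introduction}
\label{S1}

Compact metrizable spaces, compact chains and compact groups have a feature in common: their compactness is witnessed by a subbase whose members need only be tested two at a time. Such spaces are called supercompact. The property is easily seen to be productive. Here we go in the opposite direction, and ask whether it can be recovered from a product, or from a larger space that retracts onto the given one. We first fix the terminology and review what is known.

All spaces are Hausdorff. A family of sets is {\it linked\/} if any two of its members, distinct or not, meet. It is {\it binary\/} if each of its nonempty linked subfamilies has a common point. A family $\calS$ of closed subsets of a space is a {\it closed subbase\/} if every closed set is an intersection of finite unions of members of $\calS$. Following de Groot~\cite{dG}, a compact space is {\it supercompact\/} if it has a binary closed subbase. The first compact spaces without this property were found by Bell~\cite{bell78}.

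A compact space is {\it dyadic\/} if it is a continuous image of a Cantor cube~$2^\kappa$. A compact space $K$ is a {\it Dugundji space\/}~\cite{pel} if for every compact $L\supseteq K$ there is a positive linear extension operator $C(K)\to C(L)$ which preserves constants. Compact metrizable spaces and compact groups are Dugundji spaces, and Dugundji spaces are dyadic (see~\cite{haydon,pel,usp}).

\begin{definition}
\label{dfn-1.1}
\rm
\begin{enumerate}
\item $\SC$ is the class of supercompact spaces.
\item $\SCf$ is the class of spaces $K$ such that $K\times L\in\SC$ for some nonempty space $L$.
\item $\SCr$ is the class of retracts of supercompact spaces.
\item $\calD$ is the class of Dugundji spaces, and $\calD_0$ consists of its $0$-dimensional members.
\end{enumerate}
\end{definition}

Clearly $\SC\subseteq\SCf\subseteq\SCr$. The positive results closest to our subject are the following.

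\begin{thmA}
The following spaces are supercompact:

{\rm (i)} compact metrizable spaces {\rm (Strok and Szyma\'nski~\cite{SS});}

{\rm (ii)} compact groups {\rm (Mills; see Kubi\'s and Turek~\cite{KT});}

{\rm (iii)} $0$-dimensional Dugundji spaces {\rm (Heindorf~\cite{heindorf}).}
\end{thmA}

Van Douwen and van Mill~\cite{vDvM} asked whether supercompactness is preserved by continuous maps, and in particular whether dyadic spaces, retracts of supercompact spaces and factors of supercompact spaces are supercompact. The general question and the dyadic case were answered as follows.

\begin{thmB}
{\rm (i)} A continuous image of a supercompact space need not be supercompact {\rm (Mills and van Mill~\cite{MvM}).}

{\rm (ii)} A dyadic space need not be supercompact {\rm (Bell~\cite{bell90}).}
\end{thmB}

To our knowledge the questions on retracts and on factors have remained open. Theorem~A(iii) gives a positive answer for retracts of Cantor cubes. Moreover, all the spaces in Theorem~A lie in $\calD$, which leaves the question whether $\calD\subseteq\SC$. We answer these three questions in the negative. Figure~\ref{figure-one} displays the outcome.

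\begin{figure}[ht]
\centering
\fbox{$
\begin{array}{c}
\calD_0\ \subseteq\ \SC\ \overset{(\ref{thm-3.2})}{\subsetneq}\ \SCf\ \subseteq\ \SCr
\\[2mm]
\calD\cap\SCr\ \overset{(\ref{thm-3.8})}{\not\subseteq}\ \SC
\end{array}$}
\caption{The classes of Definition~\ref{dfn-1.1}.}
\label{figure-one}
\end{figure}

In detail, we prove the following.
\begin{itemize}
\item[(1)] There is a compact scattered space $X\notin\SC$ such that $X\times2^{\omega_5}\in\SC$. It is the image of a supercompact scattered space under an open finite-to-one retraction (Theorem~\ref{thm-3.2}).
\item[(2)] There is a Dugundji space $W\notin\SC$ which is a retract of a supercompact space of weight $\aleph_1$ (Theorem~\ref{thm-3.8}). By Theorem~A(i) the weight cannot be lowered.
\end{itemize}

Our first example is built from poset spaces, and resembles one in the work of Abraham, Bonnet and Kubi\'s on poset algebras over well quasi-orderings~\cite[\S3]{ABK}. The Stone space of the poset algebra of $P$ is the space $\Fs(P)$ of final segments of $P$. It is a topological lattice, and it is supercompact. Those authors glue three copies of $\Fs(\omega_1)\cong\omega_1+1$ at one point and show that the resulting space is not a topological lattice. Their idea is that a structure on such a space must stabilize when a variable runs through a long chain, and that the stable values obtained from different chains are in conflict \cite[Lemmas 3.5, 3.8 and 3.9]{ABK}.

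A similar conflict arises for binary subbases. These provide no continuous operation, but their members still stabilize along chains of distinct cofinalities. For (1) we glue three copies of a product of six such chains along suitable faces. Stabilization produces three pairwise intersecting members of the subbase with no common point, and the conflict disappears when more copies are attached. For (2) we stabilize along a sequence of $\omega_1$ coordinates, and the conflict is with Brouwer's fixed point theorem.

Section~\ref{S2} treats the gluing construction in general, and Section~\ref{S3} contains the two examples. They leave the following unanswered.

\begin{question}
\rm
(1) Is $\SCf=\SCr$\,?

(2) Is every retract of a space $\Fs(P)$ supercompact?

(3) Does $\SCr\setminus\SC$ contain a $0$-dimensional space of weight $\aleph_1$?
\end{question}

\section{Results on glued poset spaces}
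\label{S2}

We start with some standard facts. By compactness, a family of closed subsets of a compact space is binary as soon as its finite nonempty linked subfamilies have common points. In a product of compact chains, a {\it box\/} is a product of nonempty closed intervals.

\begin{fact}
\label{fact-2.1}
Let $K$ be a nonempty compact space.
\begin{enumerate}
\item[\rm 1.] If $K$ is supercompact, then it has a binary closed subbase which is closed under arbitrary intersections.
\item[\rm 2.] Let $\calS$ be a closed subbase of $K$ which is closed under intersections. If $F\subseteq O$, with $F$ closed and $O$ open, then $F\subseteq\bigcup\calA\subseteq O$ for some finite $\calA\subseteq\calS$. In particular, every clopen set is a finite union of members of $\calS$.
\item[\rm 3.] In a product of compact chains, the boxes form a binary closed subbase.
\item[\rm 4.] The product of two supercompact spaces is supercompact.
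\end{enumerate}
\end{fact}

\begin{proof}
(1) Add to a binary closed subbase all intersections of its members. Given a linked family of intersections, the sets being intersected form a linked family too.

(2) The set $F$ is an intersection of finite unions of members of $\calS$. By compactness, finitely many of these unions have their intersection inside $O$. Now use the distributive law.

(3) Finitely many pairwise intersecting closed intervals of a chain all contain the largest of their left endpoints. Apply this in each coordinate.

(4) Take binary closed subbases which contain the whole spaces, and form the products of their members.
\end{proof}

Let $P$ be the incomparable sum of the six chains $\omega_0,\omega_1,\dots,\omega_5$. This is a well quasi-ordering, and $\Fs(P)$ is homeomorphic to
\[
Z:=\prod_{k<6}\,[0,\omega_k].
\]
Let $N_k$ be the set of isolated points of $[0,\omega_k]$, and let $N:=\prod_{k<6}N_k$. For $i<3$ put
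\[
E_i:=\{0,\dots,5\}\setminus\{2i,2i+1\}
\quad\text{and}\quad
A_i:=\prod_{k\in E_i}N_k .
\]
The set $\Gamma:=\setn{(i,a)}{i<3,\ a\in A_i}$ has cardinality $\aleph_5$. For $z\in Z$ let
\[
v(z):=\setn{i<3}{z\rest E_i\in A_i}.
\]
Any two of the sets $E_i$ cover $\{0,\dots,5\}$. Hence:
\begin{itemize}
\item[($\dagger$)] if $v(z)$ has at least two elements, then $v(z)=\{0,1,2\}$.
\end{itemize}

Let $\Lambda$ be a finite set, let $*\notin\Lambda$, and let $R\subseteq\Lambda^3$ be nonempty. We regard triples as functions on $\{0,1,2\}$ and give finite sets the discrete topology. For $z\in Z$ and $f\in R$ define a point
\[
[z,f]\in Z\times(\Lambda\cup\{*\})^\Gamma
\]
as follows. Its first coordinate is $z$. Its $(i,a)$-coordinate is $f(i)$ if $z\rest E_i=a$, and is $*$ otherwise. Put
\[
K(R):=\setn{[z,f]}{z\in Z,\ f\in R}.
\]
For $a\in A_i$ the set $\setn{z}{z\rest E_i=a}$ is a clopen box, so the map $(z,f)\mapsto[z,f]$ is continuous. Thus $K(R)$ is a continuous image of the compact scattered space $Z\times R$, and so it is compact and scattered. It consists of $|R|$ copies of $Z$, glued according to the rule
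\begin{itemize}
\item[($\ddagger$)] $[z,f]=[z',g]$ iff $z=z'$ and $f(i)=g(i)$ for every $i\in v(z)$.
\end{itemize}
We write $\pi:K(R)\to Z$ for the projection, and $U(i,a,\lambda)$ for the clopen set of all points of $K(R)$ whose $(i,a)$-coordinate is $\lambda$.

\begin{theorem}
\label{thm-2.2}
If $R\subseteq\Lambda^3$ contains the constant triple $c_\lambda:=(\lambda,\lambda,\lambda)$ for every $\lambda\in\Lambda$, then $K(R)$ is supercompact.
\end{theorem}

\begin{proof}
For $(i,a)\in\Gamma$ and $f\in R$ let $e(i,f):=\{f,c_{f(i)}\}$ and
\[
H(i,a,f):=\setn{[z,g]}{z\rest E_i=a\text{ and }g\in e(i,f)}.
\]
This is a compact subset of $U(i,a,f(i))$. Let $\calS$ consist of these sets and of the sets $\pi^{-1}[B]$, where $B$ is a box in $Z$.

For $\lambda\in\Lambda$, the set $U(i,a,\lambda)$ is the union of the finitely many sets $H(i,a,f)$ with $f(i)=\lambda$. The set $U(i,a,*)$ is the preimage under $\pi$ of a closed subset of $Z$. It follows that $\calS$ is a closed subbase of $K(R)$.

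Let $\calL\subseteq\calS$ be finite and linked. The projections of its members are pairwise intersecting boxes, so they have a common point $z$. It suffices to find $g\in R$ which belongs to $e(i,f)$ whenever $H(i,a,f)\in\calL$, for then $[z,g]\in\bigcap\calL$.

First we check that these sets $e(i,f)$ intersect pairwise. Suppose that $H(i,a,f)$ and $H(i',a',f')$ have a common point $[y,h]=[y,h']$, where $h\in e(i,f)$ and $h'\in e(i',f')$. Then $i,i'\in v(y)$. If $i\neq i'$, then $h=h'$ by ($\dagger$) and ($\ddagger$). If $i=i'$, then $f(i)=h(i)=h'(i)=f'(i)$, so both $e(i,f)$ and $e(i',f')$ contain $c_{f(i)}$.

Each $e(i,f)$ has exactly one constant member and at most one nonconstant member. If all the sets under consideration have the same constant member, take it for $g$. Otherwise two of them have different constant members, and hence share a nonconstant member $g$. Each of the remaining sets differs in its constant member from one of these two, and so meets that one in $g$.
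\end{proof}

The next theorem shows that multiplication by a Cantor cube makes the hypothesis on $R$ unnecessary.

\begin{theorem}
\label{thm-2.3}
Let $R\subseteq\Lambda^3$ be nonempty.

{\rm (a)} $K(R)\times2^{\omega_5}$ is supercompact.

{\rm (b)} $K(R)$ is the image of a supercompact scattered space under an open finite-to-one retraction.
\end{theorem}

\begin{proof}
We repeat the construction with the set $R$ in the role of $\Lambda$. For $F=(F_0,F_1,F_2)\in R^3$ let $d(F):=(F_0(0),F_1(1),F_2(2))$, and put
\[
R':=\setn{F\in R^3}{d(F)\in R}.
\]
Since $d(f,f,f)=f$, the space $K(R')$ is supercompact by Theorem~\ref{thm-2.2}.

Define $r:K(R')\to K(R)$ by $r([z,F]):=[z,d(F)]$. This map keeps the first coordinate, and acts on the $(i,a)$-coordinate by $g\mapsto g(i)$ and $*\mapsto*$. So it is well defined and continuous. Let $R_{i,\lambda}:=\setn{g\in R}{g(i)=\lambda}$. The fibers of $r$ have the following description.
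\begin{itemize}
\item[($\star$)] The preimages of $[z,f]$ are exactly the points obtained from it by replacing, for each $i\in v(z)$, the entry $f(i)$ at the coordinate $(i,z\rest E_i)$ by an arbitrary member $F_i$ of $R_{i,f(i)}$.
\end{itemize}
Indeed, every preimage has this form. Conversely, given such $F_i$ for $i\in v(z)$, set $F_i:=f$ for $i\notin v(z)$. Then $d(F)=f$, so $F\in R'$, and $[z,F]$ is the point described.

(a) For each nonempty $R_{i,\lambda}$ fix a homeomorphism $h_{i,\lambda}:R_{i,\lambda}\times2^\omega\to2^\omega$. Define
\[
\Phi:K(R')\times(2^\omega)^\Gamma\to K(R)\times(2^\omega)^\Gamma
\]
by $\Phi(y,u):=(r(y),u')$, where
\[
u'_{(i,a)}:=
\begin{cases}
h_{i,g(i)}(g,u_{(i,a)})&\text{if the $(i,a)$-coordinate of $y$ is $g\in R$,}\\
u_{(i,a)}&\text{if the $(i,a)$-coordinate of $y$ is $*$.}
\end{cases}
\]
The cases are given by clopen conditions, so $\Phi$ is continuous. By ($\star$) it maps $r^{-1}(x)\times(2^\omega)^\Gamma$ bijectively onto $\{x\}\times(2^\omega)^\Gamma$ for every $x\in K(R)$. Hence $\Phi$ is a homeomorphism. Now $(2^\omega)^\Gamma\cong2^{\omega_5}$, and the domain of $\Phi$ is supercompact by Fact~\ref{fact-2.1}(3) and~(4).

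(b) Choose a member of each nonempty $R_{i,\lambda}$ and use these members in~($\star$). This defines, coordinate by coordinate, a continuous right inverse of $r$. So $r$ is a retraction onto a copy of $K(R)$, and its fibers are finite. If $O\subseteq K(R')$ is open, then $r[O]$ is the projection of the open set $\Phi[O\times(2^\omega)^\Gamma]$. Thus $r$ is open.
\end{proof}

We finish this section with the stabilization lemma. Its proof is the counting argument familiar from Kuratowski's free set theorem~\cite{kur}. For $z\in Z$ and $k<6$, let $z^k$ be the point obtained from $z$ by changing $z_k$ to $\omega_k$.

\begin{lemma}
\label{lemma-2.4}
Suppose that for every $k<6$ and $z\in N$ we are given a finite family $\calF_k(z)$ of closed subsets of $Z$, which does not depend on the coordinate $z_k$. Then there is $z\in N$ such that for every $k<6$:
\begin{equation}
\label{Eq:1}
\text{if } F\in\calF_k(z) \text{ and } z\in F, \text{ then } z^k\in F.
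\end{equation}
\end{lemma}

\begin{proof}
Fix $k$ and all coordinates other than the $k$-th. This determines $z^k$ and $\calF_k(z)$. The union of those members of $\calF_k(z)$ which omit $z^k$ is closed. So there is $\beta_k(z)<\omega_k$, not depending on $z_k$, such that (\ref{Eq:1}) holds whenever $z_k>\beta_k(z)$.

Choose $z_5,z_4,\dots,z_0$ in this order. When $z_l$ has been chosen for all $l>k$, there are fewer than $\aleph_k$ possibilities for $(z_l)_{l<k}$. Since $\omega_k$ is regular, we can take $z_k\in N_k$ above all the corresponding values of $\beta_k$. The resulting point satisfies $z_k>\beta_k(z)$ for every $k$.
\end{proof}

\section{Examples}
\label{S3}

We now separate the classes of Definition~\ref{dfn-1.1}. The first example is one of the spaces $K(R)$, and it settles the questions on factors and on retracts. The second settles the question on Dugundji spaces, and brings the weight of a counterexample for retracts down to $\aleph_1$.

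\subsection{A scattered space which is not supercompact and whose product with a Cantor cube is supercompact}
\label{S3a}

Let $f_0:=(1,0,0)$, $f_1:=(0,1,0)$, $f_2:=(0,0,1)$, and
\[
X:=K(\{f_0,f_1,f_2\}).
\]
By ($\ddagger$), the three copies of $Z$ are distinct over $N$ and coincide where $v(z)=\emptyset$. Where $v(z)=\{i\}$, exactly the two copies other than the $i$-th coincide.

\begin{lemma}
\label{lemma-3.1}
Suppose that $\calS$ is a binary closed subbase of $X$ which is closed under intersections. Then there are $z\in N$ and $C_0,C_1,C_2\in\calS$ such that for every $i<3$,
\[
\setn{[z,f_j]}{j\neq i}\subseteq C_i\subseteq U(i,z\rest E_i,0).
\]
\end{lemma}

\begin{proof}
For each clopen $U\subseteq X$ fix a finite family $\calS(U)\subseteq\calS$ with union~$U$. For $l<6$ and $\xi\in N_l$ let $V(l,\xi)$ be the clopen set $\setn{x\in X}{\pi(x)_l=\xi}$.

Given $z\in N$ and $k<6$, let $i$ be the unique index with $k\notin E_i$. Let $\calF_k(z)$ consist of the closed sets $\setn{y\in Z}{[y,f_j]\in S}$, where $j<3$ and
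\[
S\in\calS(U(i,z\rest E_i,0))\ \cup\ \bigcup_{l\neq k}\calS(V(l,z_l)).
\]
This family is finite and does not depend on $z_k$. Fix a point $z\in N$ given by Lemma~\ref{lemma-2.4}.

Let $i<3$. Write $k:=2i$ and $l:=2i+1$, and let $f,g$ be the two triples $f_j$ with $j\neq i$. Thus $f(i)=g(i)=0$. Choose
\begin{align*}
&S_f,S_g\in\calS(U(i,z\rest E_i,0))&&\text{with }[z,f]\in S_f\text{ and }[z,g]\in S_g,\\
&T_k\in\calS(V(k,z_k)),\ \ T_l\in\calS(V(l,z_l))&&\text{with }[z,f]\in T_k\cap T_l.
\end{align*}
We have $v(z^k)=v(z^l)=\{i\}$. So ($\ddagger$) and the choice of $z$ give
\begin{align*}
[z^k,f]=[z^k,g]&\in S_f\cap S_g\cap T_l,\\
[z^l,f]=[z^l,g]&\in S_f\cap S_g\cap T_k.
\end{align*}
Since $T_k$ meets $T_l$, the family $\{S_f,S_g,T_k,T_l\}$ is linked. Let $[y,h]$ be a point of its intersection.

Membership in $S_f$ gives $y\rest E_i=z\rest E_i$ and $h(i)=0$. Membership in $T_k\cap T_l$ gives $y_k=z_k$ and $y_l=z_l$. Hence this point is $[z,f]$ or $[z,g]$. In the first case $S_g$ contains both $[z,f]$ and $[z,g]$, and in the second case $S_f$ does. Take that set for $C_i$.
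\end{proof}

\begin{theorem}
\label{thm-3.2}
The compact scattered space $X$ is not supercompact. The product $X\times2^{\omega_5}$ is supercompact, and $X$ is the image of a supercompact scattered space under an open finite-to-one retraction.
\end{theorem}

\begin{proof}
Suppose that $X$ is supercompact. By Fact~\ref{fact-2.1}(1), Lemma~\ref{lemma-3.1} applies. If $\{i,i',j\}=\{0,1,2\}$, then $[z,f_j]\in C_i\cap C_{i'}$. So $\{C_0,C_1,C_2\}$ is linked, and has a common point $[y,h]$. Then $h(0)=h(1)=h(2)=0$, which is impossible for $h\in\{f_0,f_1,f_2\}$. The remaining assertions are Theorem~\ref{thm-2.3}.
\end{proof}

\begin{remark}
\rm
Like the algebra of~\cite[Theorem~3.10]{ABK}, the clopen algebra of $X$ is generated by a better quasi-ordered set. Take the sets $\setn{x}{\pi(x)_k\leq\xi}$ for $k<6$ and $\xi<\omega_k$, together with the sets
\[
G(i,a):=\setn{x\in X}{\pi(x)\rest E_i\leq a}\setminus U(i,a,0),\qquad(i,a)\in\Gamma,
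\]
where tuples are ordered coordinatewise. These clopen sets separate points, so they generate the algebra. Each map $a\mapsto G(i,a)$ is order-preserving. Thus the generating set is a finite union of order-preserving images of finite products of well orderings, and so it is better quasi-ordered.
\end{remark}

\subsection{A Dugundji space of weight $\aleph_1$ which is a retract of a supercompact space and is not supercompact}
\label{S3b}

Let $I:=[0,1]$, let $Q:=I^\omega$ be the Hilbert cube, and let $M:=[0,\omega]\times I$. For $\beta\leq\omega_1$ we write the points of $Q\times M^\beta$ as $(x,(n_\alpha,t_\alpha)_{\alpha<\beta})$. Let $W_\beta$ be the set of points which satisfy, for all $\alpha<\beta$ and $n<\omega$,
\begin{equation}
\label{Eq:2}
\text{if } n_\alpha=n,\text{ then } t_\alpha=x_n.
\end{equation}
Each of these conditions defines a closed set, so $W_\beta$ is compact. Our space is $W:=W_{\omega_1}$. It contains a copy of $I^{\omega_1}$, so its weight is exactly $\aleph_1$. Let $p_\beta:W\to W_\beta$ be the projection.

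By Theorem~A(iii), an example of this kind cannot be $0$-dimensional. Dimension plays a similar part in~\cite{BKT}, where Banakh, Koszto{\l}owicz and Turek find nonsupercompact closed subspaces in the product of $I$ with the one-point compactification of a large discrete space.

We use the following case of Haydon's theorem~\cite{haydon}: {\it the limit of a continuous inverse sequence of length $\omega_1$, consisting of compact metrizable spaces and open surjections, is a Dugundji space, and in particular is dyadic.}

\begin{lemma}
\label{lemma-3.4}
{\rm (a)} For $\beta\leq\gamma\leq\omega_1$ the projection $W_\gamma\to W_\beta$ is an open surjection. Consequently $W$ is a Dugundji space.

{\rm (b)} The closure of any open subset of $W$ is a union of fibers of $p_\beta$, for some $\beta<\omega_1$.
\end{lemma}

\begin{proof}
(a) Any point of $W_\beta$ can be extended by the pairs $(\omega,0)$, so the projection is onto. Fix $w=(x,(n_\alpha,t_\alpha)_{\alpha<\gamma})\in W_\gamma$. Extend each point of $W_\beta$, with first coordinate $x'$ say, by assigning to $\alpha\in[\beta,\gamma)$ the pair $(n_\alpha,x'_{n_\alpha})$ if $n_\alpha<\omega$, and the pair $(\omega,t_\alpha)$ otherwise. This is a continuous section of the projection whose range contains $w$. A map having a continuous section through every point is open. Finally, for limit $\gamma$ the space $W_\gamma$ is the inverse limit of the earlier ones, so Haydon's theorem applies.

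(b) Let $O\subseteq W$ be open, and take a maximal disjoint family of nonempty basic open subsets of $O$. Dyadic spaces satisfy the countable chain condition, so this family is countable. Its union is therefore of the form $p_\beta^{-1}[O']$, with $\beta<\omega_1$ and $O'$ open, and it is dense in $O$. Since $p_\beta$ is open, $\overline O=p_\beta^{-1}[\overline{O'}]$.
\end{proof}

\begin{lemma}
\label{lemma-3.5}
$W$ is a retract of a supercompact space of weight $\aleph_1$.
\end{lemma}

\begin{proof}
Let $\calJ_n$ be the set of intervals $[j2^{-n},(j+1)2^{-n}]$, $j<2^n$. Define a closed set $W'\subseteq Q\times M^{\omega_1}$ by weakening (\ref{Eq:2}) to
\begin{equation}
\label{Eq:3}
\text{if } n_\alpha=n,\text{ then $t_\alpha$ and $x_n$ lie in a common member of }\calJ_n.
\end{equation}
So $W\subseteq W'$. Let $\rho:W'\to W$ replace $t_\alpha$ by $x_{n_\alpha}$ whenever $n_\alpha<\omega$, and change nothing else. The amount by which $t_\alpha$ is changed is continuous and at most $2^{-n}$ in absolute value on the clopen set where $n_\alpha=n$, and it is $0$ where $n_\alpha=\omega$. Hence it is continuous on $W'$. So $\rho$ is a retraction.

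Consider the boxes in $Q\times M^{\omega_1}$ given by conditions of the following three types, where $n<\omega$ and $\alpha<\omega_1$:
\begin{itemize}
\item[(i)] $x_n\in J$, where $J\subseteq I$ is a closed interval;
\item[(ii)] $n_\alpha\geq n$ and $t_\alpha\in J$, where $J\subseteq I$ is a closed interval;
\item[(iii)] $n_\alpha=n$, $x_n\in J$ and $t_\alpha\in J$, where $J\in\calJ_n$.
\end{itemize}
By (\ref{Eq:3}), the subset of $W'$ where $n_\alpha\leq n$ is a finite union of traces of boxes of type (iii). Therefore the traces on $W'$ of the boxes of the three types form a closed subbase.

Let $\calL$ be a finite family of such boxes whose traces are linked. By Fact~\ref{fact-2.1}(3) these boxes have a common point in $Q\times M^{\omega_1}$. Change its coordinate $n_\alpha$ to $\omega$ for every $\alpha$ which occurs in no member of $\calL$ of type (iii). The new point still lies in every member of $\calL$. It satisfies (\ref{Eq:3}) vacuously at these indices $\alpha$, and at the other indices because it lies in a box of type (iii). So it belongs to $W'$, and the subbase is binary.
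\end{proof}

The next lemma is the stabilization step. It uses the closing-off argument which underlies Shchepin's spectral theorem~\cite{shchepin}.

\begin{lemma}
\label{lemma-3.6}
Let $\calS$ be a closed subbase of $W$ which is closed under intersections. Then there is $\delta<\omega_1$ such that every fiber of $p_\delta$ belongs to $\calS$.
\end{lemma}

\begin{proof}
For $S\in\calS$ let $S^\circ\subseteq S$ be the closure of the interior of $S$. For each $\beta<\omega_1$ fix a countable base of $W_\beta$. For each pair $O,O'$ of its members with $\overline O\subseteq O'$, use Fact~\ref{fact-2.1}(2) to choose a finite $\calA(\beta,O,O')\subseteq\calS$ with
\[
p_\beta^{-1}[\overline O]\subseteq\bigcup\calA(\beta,O,O')\subseteq p_\beta^{-1}[O'].
\]
The sets $S^\circ$ with $S\in\calA(\beta,O,O')$ cover $p_\beta^{-1}[O]$. Indeed, the part left uncovered is open and is contained in the finite union of the nowhere dense sets $S\setminus S^\circ$.

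Only countably many sets $S$ were chosen for each $\beta$. By Lemma~\ref{lemma-3.4}(b) there is $\varphi(\beta)<\omega_1$ such that all the corresponding sets $S^\circ$ are unions of fibers of $p_{\varphi(\beta)}$. Let $\delta<\omega_1$ be a nonzero limit ordinal closed under $\varphi$.

Let $w,w'\in W$ with $p_\delta(w)\neq p_\delta(w')$. There are $\beta<\delta$ and a pair $O,O'$ as above with $p_\beta(w)\in O$ and $p_\beta(w')\notin O'$. Take $S\in\calA(\beta,O,O')$ with $w\in S^\circ$. Since $\varphi(\beta)<\delta$, the set $S$ contains the fiber of $p_\delta$ through $w$, and it omits~$w'$. So this fiber is an intersection of members of $\calS$.
\end{proof}

We also need a variant of the classical fact that the pairs of opposite faces of $Q$ form an essential family.

\begin{lemma}
\label{lemma-3.7}
Let $B_0,\dots,B_{m-1}$ be closed subsets of $Q$. For $j<m$ and $n<\omega$ let $C_{j,n}$ be a relatively clopen subset of $B_j$, and assume that $\bigcup_{j<m}C_{j,n}=Q$ for every $n$. Then for some $j$ and $n$ the coordinate $x_n$ takes both values $0$ and $1$ on $C_{j,n}$.
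\end{lemma}

\begin{proof}
Suppose not. Assign distinct natural numbers $n(\sigma)$ to the nonempty sets $\sigma\subseteq\{0,\dots,m-1\}$. Fix $\sigma$, and write $n:=n(\sigma)$ and $B:=\bigcap_{j\in\sigma}B_j$. Put
\[
D_\sigma:=B\cap\bigcup_{j\in\sigma}C_{j,n}.
\]
Let $D'_\sigma$ be the union of the sets $B\cap C_{j,n}$ over those $j\in\sigma$ for which $x_n\neq1$ throughout $C_{j,n}$. Both $D_\sigma$ and $D'_\sigma$ are clopen in $B$, so $D'_\sigma$ and $D_\sigma\setminus D'_\sigma$ are disjoint closed subsets of $Q$. We have $x_n\neq1$ on the first and, by our supposition, $x_n\neq0$ on the second. Take a continuous $g_n:Q\to I$ which equals $1$ on the first and $0$ on the second. Then
\begin{equation}
\label{Eq:4}
g_{n(\sigma)}(x)\neq x_{n(\sigma)}\quad\text{for every }x\in D_\sigma.
\end{equation}

Put $g_n:=0$ for all $n$ not of the form $n(\sigma)$. The map $g=(g_n)_{n<\omega}$ sends $Q$ into a finite-dimensional face of $Q$, so by Brouwer's theorem it has a fixed point $x$. Let $\sigma:=\setn{j}{x\in B_j}$. This set is nonempty, as the sets $B_j$ cover $Q$. There is $j$ with $x\in C_{j,n(\sigma)}$, and $j\in\sigma$ because $C_{j,n(\sigma)}\subseteq B_j$. Hence $x\in D_\sigma$, contrary to (\ref{Eq:4}).
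\end{proof}

\begin{theorem}
\label{thm-3.8}
$W$ is a Dugundji space and a retract of a supercompact space of weight $\aleph_1$, and $W$ is not supercompact.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lemma-3.4} and~\ref{lemma-3.5}, only the last assertion remains. Suppose that $\calS$ is a binary closed subbase of $W$, closed under intersections. Let $\delta$ be given by Lemma~\ref{lemma-3.6}. Define a continuous map $b:Q\to W_\delta$ by $b(x):=(x,(\omega,0)_{\alpha<\delta})$. Then $F_x:=p_\delta^{-1}(b(x))$ belongs to $\calS$ for every $x\in Q$.

Apply Fact~\ref{fact-2.1}(2) to the inclusions $\{t_\delta\leq\frac12\}\subseteq\{t_\delta<1\}$ and $\{t_\delta\geq\frac12\}\subseteq\{t_\delta>0\}$. We obtain a cover of $W$ by sets $S_0,\dots,S_{m-1}\in\calS$, on none of which $t_\delta$ takes both values $0$ and $1$. For $n<\omega$ let $G_n$ be the clopen subset of $W$ where $n_\delta=n$. Put
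\begin{align*}
B_j&:=\setn{x\in Q}{F_x\cap S_j\neq\emptyset}=b^{-1}[p_\delta[S_j]],\\
C_{j,n}&:=\setn{x\in Q}{F_x\cap S_j\cap G_n\neq\emptyset}=b^{-1}[p_\delta[S_j\cap G_n]].
\end{align*}
These sets are closed, and $C_{j,n}\subseteq B_j$. Every $F_x$ meets every $G_n$, so $\bigcup_{j<m}C_{j,n}=Q$ for each $n$.
\medskip

\noindent{\bf Claim.} {\it $C_{j,n}$ is open in $B_j$.}
\medskip

\noindent{\it Proof.} Let $x\in C_{j,n}$ and pick $w\in F_x\cap S_j\cap G_n$. Write $G_n$ as a finite union of members of $\calS$, and let $\calA$ consist of those members which contain $w$. The others are closed and omit $w$, so $\bigcup\calA$ is a neighborhood of $w$. Since $p_\delta$ is open, $O:=b^{-1}[p_\delta[\bigcup\calA]]$ is a neighborhood of $x$ in $Q$.

Let $x'\in O\cap B_j$. Then $F_{x'}$ meets some $T\in\calA$, and $F_{x'}$ meets $S_j$. Also $w\in T\cap S_j$. Thus $\{F_{x'},S_j,T\}$ is a linked subfamily of $\calS$, and it has a common point. As $T\subseteq G_n$, we get $x'\in C_{j,n}$. This proves the Claim.
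\medskip

By Lemma~\ref{lemma-3.7} there are $j$, $n$ and points $x,x'\in C_{j,n}$ with $x_n=0$ and $x'_n=1$. By (\ref{Eq:2}), we have $t_\delta=0$ on $F_x\cap G_n$ and $t_\delta=1$ on $F_{x'}\cap G_n$. Both sets meet $S_j$, which contradicts the choice of $S_j$.
\end{proof}

\end{document}
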